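# Quantum doubles below index 4 without the ADE classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff proved that the quantum double of every subfactor of index less than 4 is the representation category of a completely rational conformal net, and also of a unitary rational vertex operator algebra. We give a short proof that treats all such subfactors at once. It uses no classification of subfactors, no exceptional conformal embeddings and no cosets. All doubles of a given index are realized by finite extensions of one explicit product of type A loop group nets.

## 1. Introduction

Let $N\subset M$ be a subfactor of index less than 4. By [J, Ko],
$$[M:N]=\delta^2,\qquad \delta=2\cos\frac{\pi}{k+2},$$
for an integer $k\ge 1$. Let $X={}_NL^2(M)_M$. The *even part* $\mathcal F$ is the tensor category generated by $X\otimes\bar X$ under tensor products, direct sums and summands. The *quantum double* $D(N\subset M)$ is the Drinfeld center $Z(\mathcal F)$.

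Write $SU(n)_\ell$ for the loop group net at level $\ell$, with $SU(1)_\ell$ trivial, and put
$$\mathcal W_k=SU(2)_k\otimes SU(k)_2\otimes SU(2k)_1^{\otimes 7}.$$

**Theorem.** *Let $N\subset M$ be any subfactor of index $4\cos^2\frac{\pi}{k+2}$.*

1. *There is a completely rational conformal net $\mathcal B$ with $\operatorname{Rep}\mathcal B\simeq D(N\subset M)$ as unitary braided tensor categories. It can be chosen to be an irreducible finite-index local extension of $\mathcal W_k$.*
2. *There is a unitary rational vertex operator algebra (VOA) with module category $D(N\subset M)$. It can be chosen to be an extension of the affine VOA corresponding to $\mathcal W_k$.*

### Previous work

The existence statements are due to Bischoff [B1]. His proof and its variant in [B2] are the only ones I know. Besides general facts about centers and extensions, they rest on two substantial steps.

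* **The subfactors.** The standard invariants of index less than 4 are classified as $A_n$, $D_{2n}$, $E_6$, $\bar E_6$, $E_8$, $\bar E_8$. Each is then identified with a subfactor obtained by $\alpha$-induction. This requires the exceptional embeddings $SU(2)_{10}\subset Spin(5)_1$ and $SU(2)_{28}\subset (G_2)_1$.
* **The nets.** A net with the braiding opposite to that of $SU(2)_k$ is constructed as a coset in $(E_8)_1^{\otimes k}$. Its complete rationality is proved through a tower of Virasoro nets. Its category is found using Xu's normality results [X2] and the structure theorem for normal inclusions.

### What is new

We remove both steps.

The first is replaced by the observation that realizability of the center passes to *quotients* of fusion categories. Every $\mathcal F$ as above is a quotient of the even Temperley–Lieb category, so we never need to know which subfactors exist (Lemmas 2 and 3).

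The second is replaced by a single conformal embedding, an elementary energy estimate and the four-square theorem (Lemma 4). This also gives the common subnet $\mathcal W_k$. The same argument proves the VOA statement, with no comparison between nets and VOAs.

The ingredients are classical, and the contribution is their combination. Lemma 2 goes back to Jones [J]. Lemma 3 is an instance of the duality between surjective and injective tensor functors [ENO, Prop. 5.3]. The embedding in Lemma 4 is that of level–rank duality [X2, OS], though we use neither the duality nor its branching rules. The quaternion argument is known as Zarhin's trick; see [E+, App. B.2] for a use with abelian anyons.

Section 2 states the general tools and Section 3 proves the Theorem. Section 4, which the proof does not use, recovers Bischoff's explicit models.

## 2. Standard tools

Subcategories are full, and $\dim$ is the Frobenius–Perron dimension. The center of a fusion category $\mathcal G$ is non-degenerate and has dimension $(\dim\mathcal G)^2$. We write $\mathcal C^{\rm rev}$ for $\mathcal C$ with the reversed braiding.

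A tensor functor is *dominant* if every object of its target is a summand of an object in its image. A tensor functor $\mathcal C\to\mathcal G$ from a braided category is *central* if it lifts to a braided functor $\mathcal C\to Z(\mathcal G)$. An algebra is *connected* if it contains $\mathbf 1$ exactly once, and *étale* if it is commutative and separable.

**(F1) Étale algebras** [DMNO, Lemma 3.5, §§3.3–3.5, Cor. 3.30]. Let $A$ be a connected étale algebra in a non-degenerate braided fusion category $\mathcal C$. Its modules form a fusion category $\mathcal C_A$ of dimension $\dim\mathcal C/\dim A$, and the local modules form a braided subcategory $\mathcal C_A^0$. The free module functor $U\mapsto U\otimes A$ is dominant and central. Every dominant central functor from $\mathcal C$ to a fusion category has this form. Moreover,
$$Z(\mathcal C_A)\simeq\mathcal C\boxtimes(\mathcal C_A^0)^{\rm rev},$$
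where the two factors lift the free module functor and the inclusion of $\mathcal C_A^0$. In particular, $Z(\mathcal C)\simeq\mathcal C\boxtimes\mathcal C^{\rm rev}$.

**(F2) Morita theory** [O, S, ENO]. An indecomposable semisimple left module category over a fusion category $\mathcal G$ has the form $\mathcal G_Q$, for a connected separable algebra $Q$. Its module endofunctors, acting on the right, form the *dual* category, which is the category ${}_Q\mathcal G_Q$ of bimodules. For every connected separable $Q$, this is a fusion category with the same dimension and the same braided center as $\mathcal G$. Restricting the action to a fusion subcategory of $\mathcal G$ gives a dominant functor between the duals [ENO, Prop. 5.3].

**(F3) Extensions of nets.** If $\mathcal A$ is completely rational, then $\operatorname{Rep}\mathcal A$ is a unitary modular category. Tensor products of such nets are completely rational and correspond to Deligne products [KLM]. Irreducible finite-index local extensions $\mathcal B\supset\mathcal A$ correspond to connected commutative Q-systems $B\in\operatorname{Rep}\mathcal A$, where $B$ is the restricted vacuum representation of $\mathcal B$ [LR]. Such a $\mathcal B$ is completely rational [L], and $\operatorname{Rep}\mathcal B\simeq(\operatorname{Rep}\mathcal A)^0_B$ [BKL, Prop. 6.4].

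We need not keep track of $*$-structures. A separable algebra in a unitary fusion category is isomorphic to a Q-system [CGGH; GYZ, Thm. 4.13]. A braided equivalence of unitary braided fusion categories is isomorphic to a unitary one [R, Thm. 5].

**(F4) Loop group nets** [W, X1]. The net $SU(n)_\ell$ is completely rational. Its irreducible sectors are the integrable highest weight modules of level $\ell$, with the usual fusion rules. A conformal embedding between products of these theories gives an irreducible finite-index local extension (see [X2, §4]).

We need the fusion rules in two cases. The simple objects of $\operatorname{Rep}SU(n)_1$ form the group $\mathbb Z_n$. The category
$$\mathcal S=\operatorname{Rep}SU(2)_k$$
has self-dual simple objects $\rho_0=\mathbf 1,\rho_1,\dots,\rho_k$, with $\dim\rho_1=\delta$ and
$$\rho_j\otimes\rho_1\cong\rho_{j-1}\oplus\rho_{j+1}\qquad(\rho_{-1}=\rho_{k+1}=0).$$
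Let $\mathcal T\subset\mathcal S$ be the fusion subcategory spanned by the $\rho_j$ with $j$ even.

Finally, like [B1], we use the Galois correspondence of Izumi [I]; see also [DMNO, Thm. 4.10]. For completeness we prove the form we need.

**Lemma 1.** *For any fusion subcategory $\mathcal F\subset\mathcal G$ there is a connected étale algebra $B\in Z(\mathcal G)$ with $Z(\mathcal G)_B^0\simeq Z(\mathcal F)$ and $\dim B=\dim\mathcal G/\dim\mathcal F$.*

*Proof.* Let $\mathcal R$ be the category of objects $W\in\mathcal G$ equipped with a half-braiding $\sigma^W_Y:W\otimes Y\to Y\otimes W$ defined only for $Y\in\mathcal F$. It contains $Z(\mathcal F)$.

The categories $\mathcal R$ and $Z(\mathcal G)$ are the duals of $\mathcal F\boxtimes\mathcal G^{\rm op}$ and $\mathcal G\boxtimes\mathcal G^{\rm op}$ with respect to the module category $\mathcal G$. By (F2), $\mathcal R$ is a fusion category of dimension $\dim\mathcal F\cdot\dim\mathcal G$, and the restriction functor $Z(\mathcal G)\to\mathcal R$ is dominant. The half-braidings of $Z(\mathcal G)$ make this functor central.

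By (F1), $\mathcal R\simeq Z(\mathcal G)_B$ with $B$ of the stated dimension, and the centralizer of $Z(\mathcal G)$ in $Z(\mathcal R)$ is $(Z(\mathcal G)_B^0)^{\rm rev}$. This centralizer has dimension
$$(\dim\mathcal R)^2/(\dim\mathcal G)^2=\dim Z(\mathcal F).$$
Give each $Y\in Z(\mathcal F)$ the half-braiding $(\sigma_Y^W)^{-1}$, for $W\in\mathcal R$. This is a fully faithful braided functor from $Z(\mathcal F)^{\rm rev}$ into the centralizer. The dimensions agree, so it is an equivalence. Thus the local $B$-modules are exactly $Z(\mathcal F)\subset\mathcal R$, with its own braiding. ∎

## 3. Proof of the Theorem

### The even part is a quotient of $\mathcal T$

**Lemma 2.** *If $\mathcal F$ is the even part of a subfactor of index $\delta^2$, there is a dominant tensor functor $\Phi:\mathcal T\to\mathcal F$. In particular, $\mathcal F$ is a fusion category.*

*Proof.* Let $Y$ be either the bimodule $X$ or the object $\rho_1$, and let $Y_n=Y\otimes\bar Y\otimes Y\otimes\cdots$ have $n$ factors. Use standard solutions of the conjugate equations as cups, and their adjoints as caps. In both cases every closed loop has value $\delta$.

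A linear combination $f$ of Temperley–Lieb diagrams from $2m$ to $2n$ points then defines a morphism $f_Y:Y_{2m}\to Y_{2n}$. This assignment respects composition, tensor products and adjoints. The categorical trace is faithful, and $\operatorname{tr}(f_Y^*f_Y)$ is computed by counting loops. Hence
$$f_{\rho_1}=0\iff f_X=0.\tag{1}$$

For $Y=\rho_1$, every morphism $Y_{2m}\to Y_{2n}$ has the form $f_Y$. We recall the proof. Let $K_r\subset Y_r$ be the common kernel of all caps joining adjacent strands. We claim that $K_r\cong\rho_r$ for $1\le r\le k$, and that $K_r=0$ for $r>k$.

This is clear for $r=1$. If it holds for some $r\le k$, then $K_{r+1}$ is the kernel of the last cap on $K_r\otimes\rho_1\cong\rho_{r-1}\oplus\rho_{r+1}$. That map is nonzero, because it comes from the inclusion $K_r\to Y_r$ by bending a strand. It kills $\rho_{r+1}$, which does not occur in $Y_{r-1}$. So its kernel is $\rho_{r+1}$. In particular $K_{k+1}=0$, and all later $K_r$ vanish too.

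Now let $\xi:\mathbf 1\to Y_{2n}$ be orthogonal to all diagrams. We show $\xi=0$ by induction on $n$, the case $n=0$ being clear. Capping two adjacent strands of $\xi$ gives a morphism orthogonal to all diagrams, hence zero. So $\xi$ factors through $K_{2n}$, which does not contain $\mathbf 1$, and $\xi=0$. Thus diagrams span $\operatorname{Hom}(\mathbf 1,Y_{2n})$. By bending strands, they span every $\operatorname{Hom}(Y_{2m},Y_{2n})$.

Together with (1), this shows that $f_{\rho_1}\mapsto f_X$ is a well-defined tensor functor sending $(\rho_1\otimes\bar\rho_1)^{\otimes n}$ to $(X\otimes\bar X)^{\otimes n}$. Its extension to direct sums and summands is a tensor functor $\mathcal T\to\mathcal F$, which is dominant by the definition of $\mathcal F$. ∎

### A quotient is a subcategory of a dual

**Lemma 3.** *If $\Phi:\mathcal T\to\mathcal F$ is a dominant tensor functor of fusion categories, then $\mathcal F$ is equivalent to a fusion subcategory of ${}_Q\mathcal T_Q$, for some connected separable algebra $Q\in\mathcal T$.*

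*Proof.* Let $\mathcal T$ act on $\mathcal F$ from the left through $\Phi$. By dominance this module category is generated by the simple object $\mathbf 1$, so it is indecomposable. By (F2), its category of module endofunctors is some ${}_Q\mathcal T_Q$. Right multiplication $Y\mapsto(-\otimes Y)$ is a faithful tensor functor from $\mathcal F$ to this category.

To see that it is full, let $\eta:(-\otimes Y)\to(-\otimes Y')$ be a morphism of module functors. The module property gives $\eta_U=\mathrm{id}_U\otimes\eta_{\mathbf 1}$ for $U=\Phi(T)$. By naturality the same holds for every summand $U$ of $\Phi(T)$, hence for every $U\in\mathcal F$. ∎

### One center for each index

**Lemma 4.** *There is a fusion category $\mathcal G\supset\mathcal S$ with $Z(\mathcal G)\simeq\operatorname{Rep}\mathcal W_k$.*

*Proof.* The action of $\mathfrak{sl}_2\oplus\mathfrak{sl}_k$ on $\mathbb C^2\otimes\mathbb C^k$ gives an embedding
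$$SU(2)_k\otimes SU(k)_2\subset SU(2k)_1.$$
It is conformal, because the central charges agree:
$$\frac{3k}{k+2}+\frac{2(k^2-1)}{k+2}=2k-1.$$
In particular, the two sides have the same energy operator $L_0$. Put
$$\mathcal C=\mathcal S\boxtimes\operatorname{Rep}SU(k)_2,\qquad\mathcal P=\operatorname{Rep}SU(2k)_1.$$
By (F3) and (F4), the vacuum module of $SU(2k)_1$ is a connected étale algebra $A\in\mathcal C$ with $\mathcal C_A^0\simeq\mathcal P$. We take
$$\mathcal G=\mathcal C_A\boxtimes\mathcal P^{\boxtimes3}.$$

*Step 1: $\mathcal S$ embeds in $\mathcal C_A$.* Let $h=\operatorname{diag}(1,-1)\otimes1\in\mathfrak{sl}_{2k}$. The eigenvalues of $\operatorname{ad}h$ are $0$ and $\pm2$. The finite-energy vectors of the vacuum module are spanned by
$$x_1(-n_1)\cdots x_r(-n_r)\Omega,\qquad n_i\ge1,$$
where the $x_i\in\mathfrak{sl}_{2k}$ are eigenvectors of $\operatorname{ad}h$. Such a vector has $h$-weight at most $2r$ and energy at least $r$. So a vector of $h$-weight $j$ has energy at least $j/2$.

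The highest weight vector of $\rho_j\boxtimes\mathbf 1$ has $h$-weight $j$. By the Sugawara formula its energy is
$$\frac{j(j+2)}{4(k+2)}\le\frac j4.$$
Hence $\rho_j\boxtimes\mathbf 1$ occurs in $A$ only for $j=0$. For $U,V\in\mathcal S\boxtimes\mathbf 1$ we therefore have
$$\operatorname{Hom}_A(U\otimes A,V\otimes A)\cong\operatorname{Hom}(\bar V\otimes U,A)\cong\operatorname{Hom}(\bar V\otimes U,\mathbf 1)\cong\operatorname{Hom}(U,V).$$
So the free module functor is fully faithful on $\mathcal S$.

*Step 2: $\mathcal P^{\boxtimes4}\simeq(\mathcal P^{\rm rev})^{\boxtimes4}$.* A braided fusion category whose simple objects form a group is determined by that group and the quadratic form $q$ given by the self-braidings [JS]. Reversing the braiding inverts $q$.

For $\mathcal P$ the group is $\mathbb Z_{2k}$, so $q(x)=\zeta^{x^2}$ with $\zeta=q(1)$. Here $\zeta^{4k}=1$, since $\zeta^2$ is a value of a bicharacter of $\mathbb Z_{2k}$. For $\mathcal P^{\boxtimes4}$ the form is $\zeta^{|x|^2}$ on $\mathbb Z_{2k}^4$.

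Identify $\mathbb Z^4$ with the quaternions having integer coordinates. By the four-square theorem, one of them, $u$, has $|u|^2=4k-1$. Multiplication by $u$ is invertible modulo $2k$, with inverse $-\bar u$, and
$$\zeta^{|ux|^2}=\zeta^{(4k-1)|x|^2}=\zeta^{-|x|^2}.$$
This gives the equivalence.

*Step 3: the center.* By (F1) and Step 2,
$$Z(\mathcal G)\simeq(\mathcal C\boxtimes\mathcal P^{\rm rev})\boxtimes(\mathcal P\boxtimes\mathcal P^{\rm rev})^{\boxtimes3}\simeq\mathcal C\boxtimes\mathcal P^{\boxtimes7}\simeq\operatorname{Rep}\mathcal W_k.\qquad∎$$

### Conclusion

*Proof of part 1.* Lemmas 2, 3 and 4 give a connected separable algebra $Q\in\mathcal T\subset\mathcal G$ and inclusions
$$\mathcal F\subset{}_Q\mathcal T_Q\subset{}_Q\mathcal G_Q.$$
By (F2),
$$Z({}_Q\mathcal G_Q)\simeq Z(\mathcal G)\simeq\operatorname{Rep}\mathcal W_k.$$
Lemma 1 now gives a connected étale algebra in $\operatorname{Rep}\mathcal W_k$ whose category of local modules is $Z(\mathcal F)$. By (F3) it defines a completely rational extension $\mathcal B\supset\mathcal W_k$ with $\operatorname{Rep}\mathcal B\simeq D(N\subset M)$. ∎

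*Proof of part 2.* Nets entered only through (F3) and (F4), and both have VOA counterparts. Recall that a *completely unitary* VOA is in particular unitary and rational, and that its modules form a unitary modular category [G2].

The simple affine VOAs of type A at positive integer level are completely unitary, with the simple modules and fusion rules in (F4) [G1]. Tensor products of completely unitary VOAs are completely unitary and correspond to Deligne products [G2]. For a completely unitary $V$, the simple CFT-type extensions correspond to the connected étale algebras $B\in\operatorname{Rep}V$. They are completely unitary, with module category $(\operatorname{Rep}V)^0_B$ [HKL, G2, CGGH].

With these facts in place of (F3) and (F4), the proof of part 1 applies word for word. ∎

## 4. Supplement: the explicit models

The nets above have central charge $8(2k-1)$. Bischoff also lists a smaller model for each named subfactor. We recover his list from Lemma 1. The ADE names enter only here, and the simple current argument is essentially his.

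**Reversed nets.** Write $Z(\mathcal G)\simeq\mathcal S\boxtimes\mathcal D$, where $\mathcal D=\operatorname{Rep}(SU(k)_2\otimes SU(2k)_1^{\otimes7})$, and apply Lemma 1 to $\mathcal S\subset\mathcal G$. The restriction functor maps $\mathcal S\boxtimes\mathbf 1$ onto the canonical copy of $\mathcal S$ in $Z(\mathcal S)\subset\mathcal R$. So the free $B$-modules on $\mathcal S\boxtimes\mathbf 1$ are local.

This means that $B$ centralizes $\mathcal S\boxtimes\mathbf 1$ [DMNO, §3.5], so $B\in\mathcal D$. Thus $Z(\mathcal S)\simeq\mathcal S\boxtimes\mathcal D_B^0$, and taking centralizers of $\mathcal S$ gives $\mathcal D_B^0\simeq\mathcal S^{\rm rev}$. By (F3), a completely rational net $\widetilde{SU(2)}_k$ realizes $\mathcal S^{\rm rev}$.

Étale algebras remain étale when the braiding is reversed. So every irreducible local extension $\mathcal E\supset SU(2)_k$ also has a completely rational net $\tilde{\mathcal E}$ with the reversed category. Any such net can be used below.

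**The simple current.** Let $E\in\mathcal S$ be the algebra of one of the extensions $\mathcal E$ in the table below. The object $\rho_1\otimes E\in\mathcal S_E$ defines the subfactor of the indicated type [BE]. Since $E\in\mathcal T$, the category $\mathcal S_E$ is $\mathbb Z_2$-graded, and its degree-zero part is the even part $\mathcal F$ of that subfactor.

Apply Lemma 1 to $\mathcal F\subset\mathcal S_E$. It gives an algebra $\mathbf 1\oplus g$ of dimension 2 in
$$Z(\mathcal S_E)\simeq\operatorname{Rep}(SU(2)_k\otimes\tilde{\mathcal E}).$$
The object $g=a\boxtimes b$ is nontrivial and invertible, and by adjunction it forgets to the unit of $\mathcal S_E$. If $a$ were trivial, then $b$ would be trivial too. Hence $a=\rho_k$ and $b=\rho_k\otimes E$.

The double is therefore realized by the $\mathbb Z_2$ simple current extension of $SU(2)_k\otimes\tilde{\mathcal E}$ by $\rho_k\boxtimes b$. The object $b$ is trivial exactly when $\rho_k$ occurs in $E$.

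| Type | $k$ | $\mathcal E$ | $E$ | $\tilde{\mathcal E}$ | $b$ |
|---|---|---|---|---|---|
| $A_{k+1}$ | any | $SU(2)_k$ | $\rho_0$ | $\widetilde{SU(2)}_k$ | $\rho_k$ |
| $D_{2n}$ | $4n-4$ | $SU(2)_k\rtimes\mathbb Z_2$ | $\rho_0\oplus\rho_k$ | $\widetilde{SU(2)}_k\rtimes\mathbb Z_2$ | $\mathbf 1$ |
| $E_6$ | $10$ | $Spin(5)_1$ | $\rho_0\oplus\rho_6$ | $Spin(11)_1$ | vector |
| $E_8$ | $28$ | $(G_2)_1$ | $\rho_0\oplus\rho_{10}\oplus\rho_{18}\oplus\rho_{28}$ | $(F_4)_1$ | $\mathbf 1$ |

The level one nets in the last two rows are completely rational, with Ising and Fibonacci fusion rules respectively (see [G3]). Unitary modular categories with these fusion rules are determined by their twists. The relevant conformal weights satisfy $\frac5{16}+\frac{11}{16}=\frac25+\frac35=1$, which justifies the choices of $\tilde{\mathcal E}$.

The conjugate subfactors $\bar E_6$ and $\bar E_8$ have the reversed doubles. These are realized by the same simple current extension of $\widetilde{SU(2)}_k\otimes\mathcal E$.
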